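# Hilbert's fifth problem for Banach–Lie groups via the escape of powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize Banach–Lie groups among all topological groups, assuming no manifold structure and no compactness. A group is Banach–Lie if and only if it has ample square roots and a complete left-invariant metric in which $n|g|\le K|g^n|$ whenever $n|g|$ is small, for some $K<2$. The main point is that $K<2$ forces Gleason's commutator estimate, and the threshold $2$ is sharp for this implication. For groups that are locally bi-Lipschitz to a Hilbert space, or to any Banach space with the Radon–Nikodym property, any finite $K$ suffices and no square roots need be assumed. We also answer negatively both open problems of Badea, Devinck and Grivaux on escape along Jamison sequences.

## 1. Introduction

A *metric* on a topological group $G$ always means a compatible left-invariant metric $d$. We write $|g|=d(1,g)$, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Banach–Lie groups are real and need not be connected or separable.

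The metric has *escape constant* $K\ge1$ if, for some $\varepsilon>0$ and all $g\in G$ and $n\geq1$,
$$n|g|\le\varepsilon\quad\Longrightarrow\quad n|g|\le K|g^n|. \tag{1.1}$$
Metrics satisfying (1.1) for some $K$ are called *weak Gleason* in [T]. They are exactly the *minimal* metrics of Rosendal [R1], and we use that name. A minimal metric is *Gleason* if also $|[g,h]|\le C|g||h|$ for all $g,h$ near $1$.

The group has *ample square roots* if, for each identity neighbourhood $W$, the set $\{g^2:g\in W\}$ is dense in an identity neighbourhood. A metric is *locally quasiconvex* if there is $B$ such that each $g$ near $1$ is joined to $1$ by a $B|g|$-Lipschitz path $[0,1]\to G$.

### Previous results

For locally compact groups, the solution of Hilbert's fifth problem by Gleason, Montgomery, Zippin and Yamabe shows that a group with a minimal metric is a Lie group [T]. Local compactness is used both to prove the commutator estimate, by convolution with Haar measure, and to produce one-parameter subgroups. Without it, the following was known.

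* Birkhoff [Bi] proved that a local group on a Banach space is a local Lie group if multiplication is strictly differentiable at the identity. Holmes and Anderson [HA] gave a modern proof, and described this as the strongest result on the infinite-dimensional problem.
* Enflo [E] sought to replace differentiability by uniform conditions. He showed that certain commutative groups modelled on Banach spaces of nontrivial roundness are Banach spaces.
* Rosendal [R1] proved that a group with a complete minimal metric and ample square roots has an identity neighbourhood covered by one-parameter subgroups.
* Ando, Doucha and Matsuzawa [ADM] proved that connected Banach–Lie groups have minimal metrics. The converse question, whether minimal metrics yield a Lie structure, is recorded in Rosendal's 2026 survey [R2, §7].
* Polymath [P] proved that a group with a length function satisfying $|g^n|=n|g|$ for all $g$ and $n\ge1$ is abelian.
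* Badea, Devinck and Grivaux [BDG] showed that in finite-dimensional Lie groups, nontrivial elements escape a fixed identity neighbourhood along any Jamison sequence of exponents. They asked whether this holds in all Banach–Lie groups, and in all groups with a minimal metric (Problems 2.6 and 2.8 there).

### New results

**Theorem A.** *For a topological group $G$ the following are equivalent.*

1. *$G$ is a Banach–Lie group.*
2. *$G$ has ample square roots and a complete metric with escape constant $K<2$.*
3. *$G$ has ample square roots and a complete Gleason metric.*
4. *$G$ has ample square roots and a complete minimal metric such that any two continuous one-parameter subgroups $X,Y$ satisfy*
$$|[X(t),Y(t)]|=o(t)\qquad(t\downarrow0).\tag{FC}$$

Condition (2) involves only powers and roots of single elements. The theorem contains Birkhoff's theorem for topological groups; see §5.

The next result is closer to Hilbert's formulation, in which the group is a manifold.

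**Theorem B.** *Let $G$ have a complete, locally quasiconvex, minimal metric. If some identity neighbourhood admits a bi-Lipschitz embedding into a Banach space with the Radon–Nikodym property (RNP), then $G$ is a Banach–Lie group.*

*In particular, a topological group is a Lie group modelled on a Hilbert space if and only if it has a minimal metric in which an identity neighbourhood is bi-Lipschitz to an open subset of a Hilbert space.*

All reflexive spaces and all separable dual spaces have the RNP. The hypothesis cannot be dropped. The group $L^1([0,1];\mathbb Z)\subset L^1[0,1]$ is complete and geodesic with $K=1$, but it has no nontrivial one-parameter subgroup. This example also shows that square roots are needed in Theorem A.

Our substitute for Haar measure is the following dichotomy. Its first part needs neither completeness nor roots.

**Theorem C.**

1. *Every metric with escape constant $K<2$ is Gleason.*
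2. *There is a Polish group with a complete, geodesic, bi-invariant metric of escape constant $2$ which admits no Gleason metric.*
3. *An abstract group with a left-invariant metric satisfying $n|g|\le K|g^n|$ for all $g$ and $n\geq1$ is abelian if $K<2$. This fails for $K=2$.*

An increasing sequence of integers $(n_k)$ with $n_0=1$ is a Jamison sequence exactly when $\inf_{z\in\mathbb T\setminus\{1\}}\sup_k|z^{n_k}-1|>0$ [BDG, Theorem 1.2]. This infimum is its *Jamison constant*. It is at most $\sqrt3$, as one sees by taking $z^3=1$.

**Theorem D.** *There are a sequence $(n_k)$ with Jamison constant $\sqrt3$, a connected separable abelian Hilbert–Lie group $G$ with a minimal metric, and elements $g_j\neq1$ of $G$ such that $\sup_k|g_j^{n_k}|\to0$. Thus both problems of [BDG] have negative answers.*

One question remains open: can "$K<2$" in Theorem A(2) be replaced by "$K<\infty$" for every group? We prove that it can for groups that embed locally in an RNP space (Theorem B and Lemma 3.2), and for solvable groups (Corollary 5.3). The group in Theorem C(2) does not have ample square roots.

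## 2. The commutator estimate

**Lemma 2.1.** *Suppose that $d$ satisfies (1.1).*

(a) *If $|g^i|<\varepsilon/(2K)$ for $1\le i\le n$, then $n|g|\le\varepsilon$.*

(b) *A continuous homomorphism $\varphi$ from a group with a metric into $G$ satisfies $|\varphi(x)|\le C|x|$ near $1$, for some $C$.*

(c) *There is a bi-Lipschitz equivalent metric for which, with the same $K$,*
$$n|g|\le1\ \Longrightarrow\ n|g|\le K|g^n|,\tag{N1}$$
$$|h|\le1\ \Longrightarrow\ |g^h|\le(1+|h|)|g|\quad\text{for all }g.\tag{N2}$$

*Proof.* (a) Otherwise $m=\lfloor\varepsilon/|g|\rfloor$ satisfies $1\le m<n$ and $\varepsilon/2\le m|g|\le\varepsilon$. Then $|g^m|\ge\varepsilon/(2K)$, a contradiction.

(b) Choose $r$ such that $|\varphi(x)|<\varepsilon/(2K)$ for $|x|\le r$. Apply (a) with $n=\lfloor r/|x|\rfloor$.

(c) Put $r=\varepsilon/(8K)$ and $A=16K$, and let $|h|\le r$. If $0<|g|\le r$, then $|(g^h)^i|\le3r$ for $i\le r/|g|$, so (a) gives $|g^h|\le A|g|$. If $|g|>r$, then $|g^h|\le3|g|$. Define
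$$w(h)=\max(0,1-2|h|/r),\qquad |g|'=\sup_h w(h)|g^h|.$$
This is a length function with $|g|\le|g|'\le A|g|$. If $n|g|'\le\varepsilon/A$, then (1.1) applies to each $g^h$ with $w(h)>0$. Hence $n|g|'\le K|g^n|'$.

Let $|k|\le r/2$. If $w(h)>0$, then $|kh|\le r$ and $w(h)\le w(kh)+2|k|/r$. Therefore
$$|g^k|'\le|g|'+(2A/r)|k||g|.$$
A sufficiently large multiple of $|\cdot|'$ now satisfies (N1) and (N2). ∎

Completeness, local quasiconvexity, local bi-Lipschitz embeddability, (FC) and the Gleason estimate are unaffected by this change. **From now on, whenever a minimal metric is given, we assume (N1) and (N2).** Both persist if the metric is multiplied by a constant greater than $1$.

We record four consequences. Suppose $\sum|a_i|\le\sigma\le1$ or $\sum|b_i|\le\sigma\le 1$. Replacing factors one at a time and using (N2) gives
$$d(a_1\cdots a_n,\ b_1\cdots b_n)\le(1+\sigma)\sum_i d(a_i,b_i).\tag{2.1}$$
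Since $|[g,h]|=|[h,g]|=d(g,g^h)$, we also have
$$|[g,h]|\le3|g|\qquad\text{if }|h|\le1,\tag{2.2}$$
$$\Big|\Big[\prod_i g_i,\prod_j h_j\Big]\Big|\le4\sum_{i,j}|[g_i,h_j]|\qquad\text{if }\sum|g_i|\le1,\ \sum|h_j|\le1.\tag{2.3}$$
Finally, for $v=a^{-1}b$ we have $a^{-n}b^n=v^{a^{n-1}}\cdots v^av$. So (2.1) gives
$$d(a^{-n}b^n,v^n)\le2\sum_{j=0}^{n-1}|[a^j,v]|\qquad\text{if }n|v|\le1.\tag{2.4}$$

The next lemma is a quantitative form of Gleason's argument for uniqueness of square roots, as presented in [R1]. A similar cancellation is used in [P].

**Lemma 2.2.** *If $0<\rho\le1/36$ and $|a|,|b|\le\rho$, then*
$$d(a^2,b^2)\ge\lambda(\rho)\,d(a,b),\qquad\text{where }\ \lambda(\rho)=\frac{2/K-3\sqrt\rho}{1+3\sqrt\rho}.$$

*Proof.* Assume $v=a^{-1}b\ne1$, and put $u=(v^{-1})^a$. Then
$$d(u,v)=|v^av|=|a^{-2}b^2|=:\delta.$$
Let $n=\lceil\sqrt\rho/|v|\rceil$ and $\sigma=n|v|$, so that $\sqrt\rho\le\sigma\le3\sqrt\rho\le1/2$. By (2.2), $d(v^{-n},u^n)=|[a,v^{-n}]|\le3\rho$. Using (N1) and (2.1),
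$$\frac{2\sigma}K\le|v^{2n}|\le d(v^{-n},u^n)+d(u^n,v^n)\le3\rho+(1+\sigma)n\delta.$$
Divide by $\sigma=n|v|$. ∎

**Proof of Theorem C(1).** Since $K<2$, we can fix $\rho$ with $\lambda=\lambda(\rho)>1$. Suppose $|h|\le1$ and $2^k|g|\le\rho$. Lemma 2.2 applies to the pair $g^{2^j},(g^h)^{2^j}$ for each $j<k$. Hence
$$\lambda^k|[g,h]|\le|[g^{2^k},h]|\le3|h|.$$
Choose $k$ with $\lambda^k\ge12K$ and put $r=2^{-k}\rho$. Then
$$|[g,h]|\le\frac{|h|}{4K}\qquad(|g|\le r,\ |h|\le1).\tag{2.5}$$
Now let $0<|g|\le r$ and $|h|\le1$. Put $v=[g,h]$ and $n=\lfloor r/|g|\rfloor$, so $n|v|\le3r\le1$. Apply (2.4) with $a=g$ and $b=g^h$, and bound each term by (2.5). This gives $d([g^n,h],v^n)\le n|v|/(2K)$. Therefore
$$\frac{n|v|}K\le|v^n|\le3|h|+\frac{n|v|}{2K}.$$
It follows that $|[g,h]|\le6K|h|/n\le(12K/r)|g||h|$. ∎

**Proof of Theorem C(3).** The inequality $n|g^h|\le K(n|g|+2|h|)$ gives $|g^h|\le K|g|$. Replacing $|g|$ by $\sup_h|g^h|$, we may assume that the metric is bi-invariant, with the same $K$. Every positive multiple of it then satisfies (N1) and (N2). So Lemma 2.2 gives $d(a^2,b^2)\ge(2/K)d(a,b)$ for all $a,b$. Hence
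$$(2/K)^k|[g,h]|\le|[g^{2^k},h]|\le2|h|$$
for all $k$, and $K<2$ forces $[g,h]=1$.

For sharpness, let $\Lambda$ be the commutator subgroup of the free group $F_2$. Stable commutator length in $F_2$ is a conjugation-invariant function on $\Lambda$ satisfying
$$\operatorname{scl}(g^n)=|n|\operatorname{scl}(g),\qquad\operatorname{scl}(gh)\le\operatorname{scl}(g)+\operatorname{scl}(h)+\tfrac12.$$
The second property follows at once from Bavard duality; see [C]. Duncan and Howie [DH] proved that $\operatorname{scl}(g)\ge\frac12$ for $g\ne1$. Put $|1|=0$ and $|g|=\operatorname{scl}(g)+\frac12$ for $g\neq1$. This is a conjugation-invariant length function on the nonabelian group $\Lambda$, and $|g^n|\ge n\operatorname{scl}(g)\ge n|g|/2$. ∎

**Proof of Theorem C(2).** Let $G$ consist of the measurable maps $f:[0,1]\to\Lambda$, modulo null sets, with $|f|=\int_0^1|f(s)|\,ds<\infty$. This metric is bi-invariant, complete and separable, and has escape constant $2$. Truncating $f$ to the intervals $[0,t]$ gives, after reparametrization, a geodesic from $1$ to $f$.

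For $a\in\Lambda$, let $a_t\in G$ equal $a$ on $[0,t]$ and $1$ elsewhere. Then $|a_t|=t|a|$ and $|[a_t,b_t]|=t|[a,b]|$, so the metric is not Gleason. By Lemma 2.1(b), any two minimal metrics are comparable near $1$. Hence $G$ has no Gleason metric. ∎

## 3. One-parameter subgroups

Let $G$ have a minimal metric, and let $\mathfrak g$ be the set of continuous homomorphisms $X:\mathbb R\to G$. Put $\exp X=X(1)$ and $(sX)(t)=X(st)$. By Lemma 2.1(b) and subadditivity,
$$\|X\|:=\sup_{t>0}\frac{|X(t)|}t=\lim_{t\downarrow0}\frac{|X(t)|}t<\infty.$$

**The tangent group.** The maps $c:(0,\infty)\to G$ with $|c(t)|=O(t)$ as $t\downarrow0$ form a group under pointwise multiplication. By (N2), those with $|c(t)|=o(t)$ form a normal subgroup. The quotient $T$ carries the conjugation-invariant length
$$\|c\|=\limsup_{t\downarrow0}|c(t)|/t.$$
Let $E\le T$ be the subgroup generated by the classes of the elements of $\mathfrak g$. Condition (FC) says exactly that $E$ is abelian.

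In that case $E$ is a real normed space. Indeed, for $s>0$ the map $(\delta_sc)(t)=c(st)$ is an automorphism of $E$ multiplying lengths by $s$, and $\delta_s\delta_{s'}=\delta_{ss'}$. The identity $\delta_{s+s'}=\delta_s+\delta_{s'}$ holds on generators, hence on $E$. Setting $sc=\delta_sc$ and $(-s)c=-\delta_sc$ gives a scalar multiplication that agrees with the one on $\mathfrak g$.

The formula $(\operatorname{Ad}g)c=gcg^{-1}$ then defines a linear representation of $G$ on $E$. Each $\operatorname{Ad}g$ is bounded, by Lemma 2.1(b). By (N2), $\|\operatorname{Ad}g\|\le1+|g|$ for $|g|\le1$.

**Lemma 3.1.** *Assume that $G$ is complete. Let $m_1<m_2<\cdots$ be powers of $2$, and let $a_n\in G$ satisfy $m_n|a_n|\le\ell\le1$. Suppose that the numbers*
$$e_n=m_n\,d\big(a_n,\ a_{n+1}^{m_{n+1}/m_n}\big)$$
*are summable. Then there is $X\in\mathfrak g$ with $\|X\|\le\ell$ such that $X(s)=\lim_n a_n^{sm_n}$ for dyadic $s$, and*
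$$m_n\,d(a_n,X(1/m_n))\le2\sum_{i\ge n}e_i.$$

*Proof.* If $s\in[0,1]$ and $sm_n$ is an integer, then (2.1) gives $d(a_n^{sm_n},a_{n+1}^{sm_{n+1}})\le2se_n$. So the limit exists for dyadic $s\in[0,1]$, hence for all dyadic $s$, and the stated bound holds. The limit is a homomorphism with $|X(s)|\le\ell|s|$. It extends to $\mathbb R$ by completeness. ∎

We will use the following generation property.

> **(Gen)** There is $B$ such that every $g$ near $1$ is a limit of products $\exp X_1\cdots\exp X_n$ with $\sum\|X_i\|\le B|g|$.

The next lemma is essentially due to Rosendal [R1].

**Lemma 3.2.** *If $G$ is complete and has ample square roots, then every $g$ near $1$ equals $\exp X$ with $\|X\|\le K|g|$. In particular, (Gen) holds and the metric is locally quasiconvex.*

*Proof.* Fix $\rho\le1/36$ with $\lambda(\rho)>0$. By Lemma 2.2 and completeness, $\{a^2:|a|\le\rho\}$ is closed. It therefore contains a closed ball about $1$ of some radius $r>0$.

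Let $K|g|\le r$ and $K^2|g|\le1$, and put $g_0=g$. Suppose that $g_k^{2^k}=g$ and $2^k|g_k|\le K|g|$. Choose a square root $g_{k+1}$ of $g_k$ with $|g_{k+1}|\le\rho$. By (N1), $2|g_{k+1}|\le K|g_k|$, so $2^{k+1}|g_{k+1}|\le K^2|g|\le1$. A second application of (N1) gives $2^{k+1}|g_{k+1}|\le K|g|$. Now apply Lemma 3.1 to $(g_k)$, with all $e_k=0$. ∎

## 4. Constructing the Lie structure

This section follows the outline of the classical argument in [T], with completeness in place of compactness.

**Proposition 4.1.** *If $G$ has a complete Gleason metric and satisfies (Gen), then $G$ is a Banach–Lie group, and $\exp$ is a bi-Lipschitz chart near $0\in\mathfrak g$.*

*Proof.* After rescaling, we may assume that $|[g,h]|\le|g||h|$ for $|g|,|h|\le1$. In particular (FC) holds, so $E$ is a normed space. Put $\sigma=1/(4K)$.

*Step 1: the exponential is locally bi-Lipschitz.* Suppose $n|a|,n|b|\le\sigma$, and put $v=a^{-1}b$. By (2.4), $d(a^{-n}b^n,v^n)\le n|v|/(2K)$. Together with (N1) and (2.1), this gives
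$$\frac n{2K}\,d(a,b)\le d(a^n,b^n)\le2n\,d(a,b).$$
Take $a=X(t)$, $b=Y(t)$ and $n=\lfloor1/t\rfloor$, and let $t\downarrow0$. With the difference $X-Y$ taken in $E$, we obtain
$$\frac1{2K}\|X-Y\|\le d(\exp X,\exp Y)\le2\|X-Y\|\qquad(\|X\|,\|Y\|\le\sigma).\tag{4.1}$$
Applying this to small multiples of $X$ and $Y$ shows that $\mathfrak g\to E$ is injective.

*Step 2: $\mathfrak g=E$ is a Banach space.* Let $\|X\|+\|Y\|\le1$ and $a_n=X(2^{-n})Y(2^{-n})$. The commutator estimate gives $d(a_n,a_{n+1}^2)=O(4^{-n})$. So Lemma 3.1, with $m_n=2^n$, produces some $Z\in\mathfrak g$.

Let $x=X(2^{-n})$, $y=Y(2^{-n})$ and $N\le2^n$. Rearranging $(xy)^N$ into $x^Ny^N$ takes at most $N^2/2$ transpositions of adjacent factors. Each moves the product by at most $2|x||y|$. Passing to the limit,
$$d(Z(s),X(s)Y(s))\le s^2\|X\|\|Y\|\qquad(0\le s\le1).$$
Thus $Z$ represents $X+Y$. Since $\mathfrak g$ is closed under scalar multiplication, $\mathfrak g=E$. For $\|X\|+\|Y\|\le1$ we have also proved
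$$\exp(X+Y)=\lim_n\big(X(2^{-n})Y(2^{-n})\big)^{2^n},\tag{4.2}$$
$$d(\exp X\exp Y,\ \exp(X+Y))\le\|X\|\|Y\|.\tag{4.3}$$

Let $(X_n)$ be a Cauchy sequence. After scaling, assume $\|X_n\|\le\sigma$. By (4.1), $d(X_n(t),X_m(t))\le2t\|X_n-X_m\|$ for $0\le t\le1$. So $X_n$ converges pointwise to some $X\in\mathfrak g$, and the same inequality gives $\|X_n-X\|\to0$.

*Step 3: the derivative of the exponential.* The commutator estimate gives $\|\operatorname{Ad}g-1\|\le|g|$ for $|g|\le1$. Hence $t\mapsto\operatorname{Ad}X(t)$ is a norm-continuous group. It equals $e^{t\operatorname{ad}X}$ for a bounded operator $\operatorname{ad}X$ with $\|\operatorname{ad}X\|\le\|X\|$. By (4.3),
$$\operatorname{Ad}\big((X+Y)(t)\big)=\operatorname{Ad}X(t)\operatorname{Ad}Y(t)+O(t^2),$$
so $\operatorname{ad}$ is linear. Consequently
$$J(X)=\int_0^1e^{-s\operatorname{ad}X}\,ds$$
depends smoothly on $X$. For $\|X\|\le1$ we have $\|J(X)-1\|\le\frac12$, and thus $\|J(X)^{-1}\|\le2$. We claim that
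$$d\big(\exp(X+H),\ \exp X\exp(J(X)H)\big)\le2\|H\|^2\qquad(\|X\|,\|H\|\le\tfrac12).\tag{4.4}$$
Let $n$ be a power of $2$, and put $a=X(1/n)$ and $v=H(1/n)$. Then
$$a^{-n}(av)^n=v^{a^{n-1}}\cdots v^av=\exp H_{n-1}\cdots\exp H_0,\qquad H_j=\tfrac1ne^{-(j/n)\operatorname{ad}X}H.$$
Here $\sum\|H_j\|\le2\|H\|\le1$. Merge the factors from right to left using (4.3). This shows that the product is within $\sum_{i<j}\|H_i\|\|H_j\|\le2\|H\|^2$ of $\exp\sum H_j$. Letting $n\to\infty$ and using (4.2) proves (4.4).

*Step 4: multiplication is smooth.* For $\|X\|+2\|Y\|<\sigma$, consider the differential equation
$$Z'(t)=J(Z(t))^{-1}Y,\qquad Z(0)=X.$$
Its solution exists on $[0,1]$ and satisfies $\|Z(t)\|\le\|X\|+2\|Y\|$. The endpoint $X*Y:=Z(1)$ depends smoothly on $(X,Y)$. By (4.4) and (4.1),
$$d\big(\exp Z(t+s),\ \exp Z(t)\cdot Y(s)\big)=o(|s|).$$
By (N2), the curve $p(t)=\exp Z(t)\cdot Y(-t)$ then satisfies $d(p(t+s),p(t))=o(|s|)$ at every $t$. It is therefore constant, which gives
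$$\exp X\exp Y=\exp(X*Y).$$

*Step 5: the exponential is a chart.* By Step 4 and induction, every product $\exp X_1\cdots\exp X_n$ with $\sum\|X_i\|\le\sigma/4$ lies in $\{\exp Z:\|Z\|\le\sigma/2\}$. This set is complete by (4.1), hence closed. By (Gen), it is an identity neighbourhood.

Thus $\exp$ is a local homeomorphism at $0$. In this chart, multiplication is smooth, inversion is $X\mapsto-X$, and conjugation by any $g\in G$ is the bounded linear map $\operatorname{Ad}g$. The left translates of a small such chart therefore make $G$ a Banach–Lie group with its given topology (cf. [Bo, III.1.9]). ∎

## 5. First-order commutativity suffices

We use Gelfand's theorem [G]: an invertible operator $U$ on a complex Banach space with spectrum $\{1\}$ and $\sup_{n\in\mathbb Z}\|U^n\|<\infty$ is the identity.

**Lemma 5.1.** *For each $\lambda>0$ there is an integer $q\geq1$ with the following property. If $U$ is an invertible linear isometry of a real normed space, and $\|w+U^jw\|\ge\lambda\|w\|$ for all $w$ and all $j\ge1$, then $U^q=1$.*

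*Proof.* Complete the space and complexify it, using the norm $\|x+iy\|=\max_\theta\|x\cos\theta-y\sin\theta\|$. The hypotheses persist. The spectrum of $U$ lies in $\mathbb T$, so each of its points $z$ is an approximate eigenvalue. Hence $|1+z^j|\ge\lambda$ for all $j\geq1$.

The powers of $z$ thus avoid a fixed arc, so $z$ is a root of unity of order at most some $Q(\lambda)$. Put $q=Q(\lambda)!$ and apply Gelfand's theorem to $U^q$. ∎

**Proposition 5.2.** *A minimal metric satisfying (FC) and (Gen) is Gleason.*

*Proof.* Fix $\rho\le1/36$ with $\lambda=\lambda(\rho)>0$, and let $q$ be given by Lemma 5.1. Applying Lemma 2.2 to $a=g^{-1}$ and $b=a\,w(t)$ gives
$$\|w+(\operatorname{Ad}g)w\|\ge\lambda\|w\|\qquad(w\in E,\ |g|<\rho).\tag{5.1}$$

Suppose $\|X_n\|\to0$. The operators $\operatorname{Ad}X_n(1/q)$ induce an invertible isometry $U$ of the space $\ell^\infty(E)/c_0(E)$, whose norm is $\limsup\|w_n\|$. By (5.1), $U$ satisfies the hypothesis of Lemma 5.1. Hence $U^q=1$, which means that $\|\operatorname{Ad}(\exp X_n)-1\|\to0$. So there is $s\in(0,1]$ such that
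$$\|\operatorname{Ad}(\exp X)-1\|\le\tfrac12\qquad(\|X\|\le s).$$

For $0<\|X\|\le s$, put $V=\operatorname{Ad}(\exp X)$, $n=\lfloor s/\|X\|\rfloor$ and $P=\frac1n\sum_{j=0}^{n-1}V^j$. Then $\|P-1\|\le\frac12$ and $V^n-1=nP(V-1)$. Hence $\|V-1\|\le1/n\le2\|X\|/s$.

For $\|Y\|\le1$, write $\exp Y=Y(1/m)^m$, apply (2.1), and let $m\to\infty$. This gives
$$|[\exp Y,\exp X]|\le2\big\|\operatorname{Ad}(\exp(-X))Y-Y\big\|\le\frac4s\|X\|\|Y\|.$$
By (Gen) and (2.3), $|[g,h]|\le(16B^2/s)|g||h|$ for $g,h$ near $1$. ∎

**Proof of Theorem A.** Theorem C(1) gives (2)⇒(3), and (3)⇒(4) is immediate. Lemma 3.2 and Propositions 5.2 and 4.1 give (4)⇒(1).

For (1)⇒(2) we use only Birkhoff's hypothesis. That is, we identify an identity neighbourhood with a neighbourhood of $0$ in a Banach space, so that multiplication is strictly differentiable at $(0,0)$. Its derivative is necessarily $(x,y)\mapsto x+y$. The inverse function theorem, applied to $x\mapsto x^2$, gives ample square roots.

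Given $\eta\in(0,1)$, choose $r>0$ so that products of points of norm at most $2r$ lie in the chart and
$$\|xy-x-y\|\le\eta\|y\|\qquad(\|x\|,\|y\|\le2r).\tag{5.2}$$
Define
$$|g|=\min\Big(r,\ \inf\sum_i\max(\|x_i\|,\|x_i^{-1}\|)\Big),$$
where the infimum is over factorizations $g=x_1\cdots x_n$ with all $x_i^{\pm1}$ in the chart. This is a length function. By (5.2) and induction, $|g|<r$ implies that $g$ lies in the chart and $\|g\|\le(1+\eta)|g|$. Applying (5.2) to $(g^{-1},g)$ gives $|g|\le(1+\eta)\|g\|$ near $1$.

The metric is therefore compatible. By (5.2), the chart is bi-Lipschitz near $1$, so the metric is complete. Finally, (5.2) gives $\|g^n-ng\|\le\eta n\|g\|$ when $n\|g\|\le r$. So $(1+\eta)^2/(1-\eta)$ is an escape constant, and it is less than $2$ for small $\eta$. ∎

**Corollary 5.3.** *A solvable group with ample square roots and a complete minimal metric is a Banach–Lie group.*

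*Proof.* We verify (FC). The group $E$ is solvable. Suppose it is not abelian, and let $D$ and $A=[D,D]$ be the last two nontrivial terms of its derived series. By (N1) and Lemma 2.2, there is $\lambda>0$ such that
$$n\|c\|\le K\|c^n\|,\qquad\|c^gc\|\ge\lambda\|c\|\qquad(c,g\in T).$$
On the abelian group $A$, the function $\lim_n\|c^n\|/n$ lies between $\|c\|/K$ and $\|c\|$. It extends to a norm on $A\otimes\mathbb Q$, whose completion is a real Banach space. The group $E$ acts on this space isometrically by conjugation.

Lemma 5.1, applied with $\lambda/K$, gives $q$ such that all $q$-th powers in $E$ centralize $A$. Each generator of $E$ is a $q$-th power, so $A$ is central. For $b,c\in D$, the element $[b,c]^n=[b^n,c]$ now has length at most $2\|c\|$ for all $n$. Thus $[b,c]=1$, contradicting $A\ne\{1\}$. ∎

## 6. Groups that embed in an RNP space

Assume the hypotheses of Theorem B. Fix $\ell_0\in(0,1]$ and a map $\Psi$ from $\{g:|g|\le\ell_0\}$ to an RNP space such that
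$$d(g,h)\le\|\Psi(g)-\Psi(h)\|\le L\,d(g,h).$$
We use the RNP in the following form: every uniformly bounded martingale with values in the space converges in $L^1$ [DU, Chapter V]. The idea of building martingales from branching families of paths appears in Ostrovskii's work [O]. Here the branching comes from inserting the increments of a single path in different orders.

Let $\gamma:[0,1]\to G$ be $\ell$-Lipschitz, with $\ell\le\ell_0$ and $\gamma(0)=1$. For an interval $I=[s,t)$, put $k_I=\gamma(s)^{-1}\gamma(t)$. Let $\mathcal D_j$ be the set of dyadic intervals of length $2^{-j}$ in $[0,1)$. For $l>j$, each $I\in\mathcal D_j$ is the union of $m=2^{l-j}$ intervals $I_1,\dots,I_m\in\mathcal D_l$, listed from left to right. Define
$$\omega(j,l)=\sum_{I\in\mathcal D_j}\frac1m\sum_{1\le p<q\le m}d(k_{I_p},k_{I_q}).$$

**Lemma 6.1.** *We have $\sup_{l>j}\omega(j,l)\to0$ as $j\to\infty$.*

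*Proof.* If $A$ is a finite union of dyadic intervals, let $\pi(A)$ be the product, from left to right, of the increments $k_I$ over the components $I$ of $A$. Subdividing the components does not change this product, and $|\pi(A)|\le\ell$. Put $F(A)=\Psi(\pi(A))$.

Given any ordering of $\mathcal D_j$, let $A_I$ be the union of the predecessors of $I$. Define a step function by
$$M_j|_I=2^j\big(F(A_I\cup I)-F(A_I)\big).$$
Passing from $\pi(A_I)$ to $\pi(A_I\cup I)$ inserts the single factor $k_I$. So $\|M_j\|_\infty\le2L\ell$ by (N2).

*Refine* the ordering to one of $\mathcal D_l$ by replacing each $I$ with its subintervals, in any order. By telescoping, $M_j$ is the conditional expectation of $M_l$ on $\mathcal D_j$. We claim that some refinement satisfies
$$\|M_l-M_j\|_{L^1}\ge\omega(j,l)/4.\tag{6.1}$$

Fix $I$. Define the *cost* of adding a subinterval $I_p$ to a set $A$ to be
$$\big\|F(A\cup I_p)-F(A)-2^{-l}M_j|_I\big\|.$$
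Then $\int_I\|M_l-M_j\|$ is the total cost of the $m$ steps from $A_I$ to $A_I\cup I$. For $p<q$, put
$$A_{p,q}=A_I\cup\bigcup_{i<p}I_i\cup\bigcup_{i>q}I_i.$$
This set contains nothing between $I_p$ and $I_q$. Hence there are $P,Q\in G$ with $|Q|\le1$ such that
$$\pi(A_{p,q}\cup I_p)=Pk_{I_p}Q,\qquad\pi(A_{p,q}\cup I_q)=Pk_{I_q}Q.$$
By (N2) and the triangle inequality, the costs of adding $I_p$ and of adding $I_q$ to $A_{p,q}$ sum to at least $\frac12d(k_{I_p},k_{I_q})$.

Consider the following list of $2m$ orderings:
$$I_1,\dots,I_{p-1},\ I_m,I_{m-1},\dots,I_p\qquad(1\le p\le m),$$
$$I_m,\dots,I_{q+1},\ I_1,I_2,\dots,I_q\qquad(1\le q\le m).$$
For each $p<q$, the $p$-th ordering of the first kind adds $I_q$ to $A_{p,q}$. The $q$-th ordering of the second kind adds $I_p$ to $A_{p,q}$. So one ordering on the list has total cost at least $\frac1{4m}\sum_{p<q}d(k_{I_p},k_{I_q})$. Choosing such an ordering for each $I$ proves (6.1).

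If the lemma failed, there would be $\delta>0$ and $j_1<l_1<j_2<l_2<\cdots$ with $\omega(j_n,l_n)\ge\delta$. Refine from level $j_n$ to $l_n$ as in (6.1), and from $l_n$ to $j_{n+1}$ arbitrarily. This gives a uniformly bounded martingale that does not converge in $L^1$, a contradiction. ∎

**Lemma 6.2.** *Condition (FC) holds.*

*Proof.* After multiplying $X$ and $Y$ by the same small constant, we may assume $2(\|X\|+\|Y\|)\le\ell_0$. Then $\gamma(t)=X(t)Y(t)$ is $\ell_0$-Lipschitz.

Put $x=X(2^{-l})$ and $y=Y(2^{-l})$. The increments of $\gamma$ at level $l$ are $k_i=(xy)^{y^i}$ for $0\le i<2^l$, and
$$k_i^{-1}k_{i+1}=[x,y]^{y^{i+1}}.$$
By (N2), $\omega(l-1,l)\ge2^{l-3}|[x,y]|$. So Lemma 6.1 proves (FC) along the sequence $t=2^{-l}$.

For general small $t$, fix an integer $N\geq1$. Choose $\tau=2^{-l}$ with $N\le t/\tau<2N$, and let $m=\lfloor t/\tau\rfloor$. Write $X(t)=X(m\tau)X(t-m\tau)$, and likewise for $Y$. By (2.2) and (2.3),
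$$|[X(t),Y(t)]|\le4|[X(m\tau),Y(m\tau)]|+36\tau\le64N^2|[X(\tau),Y(\tau)]|+36t/N.$$
Divide by $t$, let $t\downarrow0$, and then let $N\to\infty$. ∎

**Lemma 6.3.** *Condition (Gen) holds.*

*Proof.* Join $1$ to a small element $g$ by an $\ell$-Lipschitz path $\gamma$, where $\ell=B|g|\le\ell_0$. By Lemma 6.1, choose $j_1<j_2<\cdots$ with $\omega(j_n,j_{n+1})\le2^{-n}$. Put $m_n=2^{j_n}$. For $t\in I\in\mathcal D_{j_n}$, let $a_n(t)=k_I$, and define
$$e_n(t)=m_n\,d\big(a_n(t),\ a_{n+1}(t)^{m_{n+1}/m_n}\big),\qquad R_n=\sum_{i\ge n}e_i.$$
Since $k_I=k_{I_1}\cdots k_{I_m}$, inequality (2.1) gives $d(k_I,k_{I_p}^m)\le2\sum_qd(k_{I_q},k_{I_p})$. Summing over $p$ and $I$, we obtain
$$\int_0^1e_n\le4\,\omega(j_n,j_{n+1}),\qquad\text{and so}\qquad\int_0^1R_n\le2^{3-n}.$$

Fix $n$. In each $I\in\mathcal D_{j_n}$, choose a point $t_I$ with $R_n(t_I)\le m_n\int_IR_n$. Lemma 3.1, applied to the sequence $(a_i(t_I))_i$, gives $X_I\in\mathfrak g$ with
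$$\|X_I\|\le\ell,\qquad d\big(k_I,\exp(X_I/m_n)\big)\le2\int_IR_n.$$
By (2.1), the ordered product $\prod_I\exp(X_I/m_n)$ is within $2^{5-n}$ of $g$. Moreover $\sum_I\|X_I/m_n\|\le B|g|$. ∎

**Proof of Theorem B.** The first assertion follows from Lemmas 6.2 and 6.3 and Propositions 5.2 and 4.1.

Suppose that an identity neighbourhood is bi-Lipschitz to an open subset of a Hilbert space. The metric is then locally quasiconvex. A small closed ball is complete, so the metric is complete by left invariance. Hence $G$ is Banach–Lie, and a ball of $\mathfrak g$ has a bi-Lipschitz embedding into Hilbert space.

Differentiate this embedding on finite-dimensional subspaces, using Rademacher's theorem. It follows that these subspaces are uniformly isomorphic to Euclidean spaces. By a standard fact (see [BL]), $\mathfrak g$ is then isomorphic to a Hilbert space.

Conversely, the metric constructed in the proof of Theorem A is minimal and makes a smooth chart bi-Lipschitz near $1$. ∎

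## 7. Jamison sequences need not force escape

We combine random thin sets, in the spirit of Katznelson [K], with quotients of Hilbert space by discrete subgroups, as used by Banaszczyk [Ba].

**Lemma 7.1.** *For every integer $M\ge2$ and every $\delta>0$, there is a nonempty finite set $F$ of integers greater than $M$ such that:*

(a) *$\big|\sum_{s\in F}c_ss\big|>M$ whenever $c_s\in\mathbb Z$ and $0<\sum|c_s|\le M$;*

(b) *$\big|\frac1{\#F}\sum_{s\in F}z^s\big|\le\delta$ whenever $z\in\mathbb T$ and $|z-1|\ge\delta$.*

*Proof.* Choose $s_1,\dots,s_p$ independently and uniformly from $\{1,\dots,N\}$, where $p=\lceil(\log N)^2\rceil$ and $N\to\infty$.

There are at most $(2p+1)^M$ integer vectors $c$ with $0<\sum|c_i|\le M$. For each, the probability that $|\sum c_is_i|\le M$ is at most $(2M+1)/N$. So (a) holds with probability tending to $1$. It implies that the $s_i$ are distinct and exceed $M$.

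Put $f(z)=\frac1p\sum_i z^{s_i}$. Hoeffding's inequality gives
$$\mathbb P\big(|f(z)-\mathbb Ef(z)|>\delta/2\big)\le4e^{-p\delta^2/16}.$$
Thus, with probability tending to $1$, we have $|f-\mathbb Ef|\le\delta/2$ at all $N^2$-th roots of unity. Both $f$ and $\mathbb Ef$ are $N$-Lipschitz on $\mathbb T$, and $|\mathbb Ef(z)|\le2/(N|z-1|)$. So (b) holds for large $N$. ∎

**Proof of Theorem D.** Put $F_0=\{1\}$. For $j\ge1$, let $b_j=\max F_{j-1}$, and obtain $F_j$ from Lemma 7.1 with $M=2j^2b_j$ and $\delta=1/j$. Let $(n_k)$ enumerate $\bigcup_jF_j$ in increasing order.

Let $z\in\mathbb T\setminus\{1\}$. By (b) and Weyl's criterion, the points $z^s$ with $s\in F_j$ equidistribute, as $j\to\infty$, in the closed subgroup generated by $z$. That subgroup contains a point at distance at least $\sqrt3$ from $1$. So $(n_k)$ has Jamison constant $\sqrt3$.

For $j\ge2$, put $S_j=\bigcup_{i\ge j}F_i$. Let $H_j$ be the real Hilbert space with orthonormal basis $\{u_j\}\cup\{e_{j,s}:s\in S_j\}$. Define
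$$x_j=\frac{u_j}{jb_j},\qquad\Gamma_j=\sum_{s\in S_j}\mathbb Z\Big(sx_j-\frac{e_{j,s}}j\Big).$$

We claim that every nonzero element of $\Gamma_j$ has norm at least $1$. An element with coefficients $c_s$ has squared norm
$$\frac{(\sum c_ss)^2}{(jb_j)^2}+\frac{\sum c_s^2}{j^2}.$$
Suppose this is less than $1$ and $c\neq0$. Then $\sum|c_s|<j^2$ and $|\sum c_ss|<jb_j$. Let $F_i$ be the last block on which $c$ is nonzero, so $i\ge j$. By (a), this block contributes more than $2i^2b_i$ in absolute value to $\sum c_ss$. The earlier blocks contribute at most $j^2b_i$. Hence $|\sum c_ss|>i^2b_i\ge jb_j$, a contradiction.

Let $H$ be the Hilbert sum of the $H_j$, and let $\Gamma$ be the algebraic direct sum of the $\Gamma_j$. Nonzero elements of $\Gamma$ have norm at least $1$. So $G=H/\Gamma$ is a connected separable abelian Hilbert–Lie group. Its quotient metric is locally isometric to that of $H$ and has escape constant $1$.

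Let $g_j=x_j+\Gamma$. This element is nontrivial because $0<\|x_j\|<1$. If $n_k\le b_j$, then $\|n_kx_j\|\le1/j$. Otherwise $n_k\in S_j$, and $n_kx_j$ is within $1/j$ of $\Gamma$. Hence $\sup_k|g_j^{n_k}|\le1/j$. ∎

## References

[ADM] H. Ando, M. Doucha, Y. Matsuzawa, *Large scale geometry of Banach–Lie groups*, arXiv:2011.10376.

[BDG] C. Badea, V. Devinck, S. Grivaux, *Escaping a neighborhood along a prescribed sequence in Lie groups and Banach algebras*, arXiv:1905.09592.

[Ba] W. Banaszczyk, *On the existence of exotic Banach–Lie groups*, Math. Ann. 264 (1983), 485–493.

[BL] Y. Benyamini, J. Lindenstrauss, *Geometric Nonlinear Functional Analysis*, Vol. 1, Amer. Math. Soc., 2000.

[Bi] G. Birkhoff, *Analytical groups*, Trans. Amer. Math. Soc. 43 (1938), 61–101.

[Bo] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 1–3*, Springer, 1989.

[C] D. Calegari, *scl*, MSJ Memoirs 20, 2009.

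[DU] J. Diestel, J. J. Uhl, *Vector Measures*, Amer. Math. Soc., 1977.

[DH] A. Duncan, J. Howie, *The genus problem for one-relator products of locally indicable groups*, Math. Z. 208 (1991), 225–237.

[E] P. Enflo, *Uniform structures and square roots in topological groups I, II*, Israel J. Math. 8 (1970).

[G] I. Gelfand, *Zur Theorie der Charaktere der Abelschen topologischen Gruppen*, Mat. Sbornik 9 (1941), 49–50.

[HA] J. P. Holmes, M. Anderson, *Differentiable semigroups are Lie groups*, Int. J. Math. Math. Sci. 18 (1995), 509–530.

[K] Y. Katznelson, *Suites aléatoires d'entiers*, in Lecture Notes in Math. 336, Springer, 1973.

[O] M. Ostrovskii, *Metric spaces nonembeddable into Banach spaces with the Radon–Nikodým property and thick families of geodesics*, arXiv:1312.5381.

[P] D. H. J. Polymath, *Homogeneous length functions on groups*, Algebra Number Theory 12 (2018), 1773–1786.

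[R1] C. Rosendal, *Lipschitz structure and minimal metrics on topological groups*, Ark. Mat. 56 (2018), 185–206.

[R2] C. Rosendal, *The geometrisation problem for topological groups*, arXiv:2605.23806.

[T] T. Tao, *Hilbert's Fifth Problem and Related Topics*, Grad. Stud. Math. 153, Amer. Math. Soc., 2014.
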